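# A short proof of Johnsen's theorem on the Helffer–Sjöstrand formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johnsen proved that the Helffer–Sjöstrand covariance formula holds exactly when the Witten Laplacian on functions has closed range, with an analogue in every degree. We prove his theorem by one chain of six short implications, run once for an operator and once for its adjoint. We also give direct proofs of his extension to $L^2$ and of his explicit criteria. For the criteria, integration by parts replaces the Weyl calculus, and several hypotheses become unnecessary.

## 1. Introduction

Let $d\mu=e^{-\Phi}dx$ be a probability measure, with $\Phi\in C^2(\mathbb R^n,\mathbb R)$. Put $\mathcal H_k=L^2(\mu;\wedge^k\mathbb C^n)$, and let $d_k:\mathcal H_k\to\mathcal H_{k+1}$ be the exterior derivative with its maximal domain ($d_{-1}=0$). The operators

$$A_k=d_k^*d_k+d_{k-1}d_{k-1}^*$$

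are unitarily equivalent to the Witten Laplacians. Sums and products have their natural domains. We write $D$, $R$, $Z$ for domain, range and kernel, and identify 1-forms with vector fields. The formula of Helffer and Sjöstrand [HS, Sj] is

$$\operatorname{cov}_\mu(f,g)=(A_1^{-1}\nabla f,\nabla g). \tag{1}$$

### Previous results

Johnsen [J] proved the following.

- **Main theorem** (Theorem 1.3; abstractly, Theorem 3.1). Formula (1) holds on $H^1(\mu)$ if and only if $A_0$ has closed range. This is equivalent to closed range of $d_0$, to closed range of $d_0^*$, and to strict positivity of $A_1$ on $\overline{R(d_0)}$. That restriction of $A_1$ is then unitarily equivalent to $A_0$ on mean-zero functions. The analogue holds in every degree.
- **Extension to $L^2$** (Theorem 1.4, Corollary 1.5). In that case (1) holds on all of $L^2(\mu)$, read as a duality. The Brascamp–Lieb inequality [BL] on $L^2(\mu)\cap H^1_{\rm loc}$ follows.
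- **Explicit criteria** (Theorems 1.6, 1.7). Suppose that $\Phi$ is smooth, $|\Phi'|\to\infty$, every derivative of order $\ge1$ is $O(1+|\Phi'|)$, and all derivatives of some fixed order are bounded. Then $A_0$ and $A_1$ are essentially self-adjoint on test forms, with explicit domains and compact resolvents. If also $x\cdot\Phi'\ge c|x|^{1+\omega}$ at infinity, with $c,\omega>0$, then $A_1$ is strictly positive.

Parts of the main theorem are classical. For the equivalences among closed-range conditions, and the projection formula under a closed-range hypothesis, see [H, KR]. The unitary equivalence is usually obtained from the polar decomposition of an unbounded operator [D]. Together with the spectral theorem, that decomposition also gives a route to the whole theorem.

The later treatments of (1) known to me give sufficient conditions only. They assume uniform convexity [Lo], a curvature-type bound [ABJ], or a compact manifold [LP]. The last paper refers to [J] for precise statements and proofs on $\mathbb R^n$.

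### What is new

The main contribution is the proof in Section 2. The formula is placed inside a chain of implications leading from "$R(T)$ is closed" to "$R(T^*)$ is closed". Symmetry then gives every converse. The proof assumes no closed range theorem, and it uses no square root, polar decomposition or spectral theorem for unbounded operators.

| Step | In [J] | Here |
|---|---|---|
| Formula implies closed range | Unbounded square root $Q$, the identity $D(Q)=D(Q^2)$, a resolvent bootstrap | Write $h=u+T^*Tu$ |
| Unitary equivalence | Square-root domains, graph-norm approximation | Algebra of bounded operators |
| Extension to $L^2$ | Graph-norm density of test forms, an embedding into currents, a limit argument | Riesz representation |
| Domains, compact resolvents | A parametrix in the Weyl calculus | Two integrations by parts, Kato–Rellich |
| Injectivity of $A_1$ | Schwartz decay of the kernel, estimates of a radial primitive | One test function, $\arctan f$ |

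The criteria also become stronger (Theorem 4). They need only $\Phi\in C^2$, $|\Phi''|=O(1+|\Phi'|)$ and $|\Phi'|\to\infty$. In particular, the condition on $x\cdot\Phi'$ can be dropped. The individual tools are classical and are credited where they occur.

## 2. The main theorem

Let $T:H\to K$ be a closed, densely defined operator between Hilbert spaces. Put

$$F=Z(T)^\perp=\overline{R(T^*)},\qquad X=Z(T^*)^\perp=\overline{R(T)},$$

and let $P$ be the orthogonal projection onto $F$. Splitting off the kernels gives $T=t\oplus0$ and $T^*=t^*\oplus0$. Here $t:F\to X$ and $t^*:X\to F$ are closed, densely defined and injective, with dense ranges. Define the injective operators

$$S=t^*t=T^*T|_F,\qquad S_1=tt^*=TT^*|_X .$$

We recall von Neumann's observation:

$$\text{every } h\in F \text{ equals } u+t^*tu \text{ for some } u\in D(S). \tag{2}$$

To see this, let $(u,tu)$ be the orthogonal projection of $(h,0)$ onto the graph of $t$. Then $(h-u,g)=(tu,tg)$ for all $g\in D(t)$, which is (2). Thus $(1+S)^{-1}$ is symmetric and everywhere defined, so $S$ is self-adjoint. Likewise $S_1$ is self-adjoint. The consequence $H=D(T)+R(T^*)$ of (2) is well known; see [ST].

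**Theorem 1.** *The following six conditions, and the six conditions (a′)–(f′) obtained by replacing $T$ with $T^*$, are all equivalent.*

- (a) $R(T)$ is closed.
- (b) $\|v\|\le C\|T^*v\|$ on $D(T^*)\cap X$, for some $C>0$.
- (c) $S_1\ge c$ for some $c>0$.
- (d) $R(S_1)$ is closed.
- (e) $Pf=T^*S_1^{-1}Tf$ for all $f\in D(T)$.
- (f) $(Pf,Pg)=(S_1^{-1}Tf,Tg)$ for all $f,g\in D(T)$.

*When they hold, $R(S)=R(T^*)=F$, the operator $U=TS^{-1/2}:F\to X$ is unitary, and $S=U^*S_1U$. In particular, $S$ and $S_1$ have the same spectrum and the same essential spectrum.*

As in [J], conditions (e) and (f) include the assertion that $S_1^{-1}Tf$ is defined.

**Proof.**

(a)⇒(b). The inverse $B=t^{-1}:X\to F$ is bounded, by the closed graph theorem. Since $tB=1$, we have $v=B^*t^*v$ for all $v\in D(t^*)$.

(b)⇒(c). We have $(S_1v,v)=\|t^*v\|^2\ge C^{-2}\|v\|^2$.

(c)⇒(d). The operator $S_1$ is closed, and $\|S_1v\|\ge c\|v\|$.

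(d)⇒(e). Being self-adjoint and injective, $S_1$ has dense range, so it is onto $X$. For $v=S_1^{-1}Tf$ we have $t(t^*v)=t(Pf)$, hence $t^*v=Pf$.

(e)⇒(f). Take the inner product with $g$.

(f)⇒(a′). Write $h\in F$ as in (2). By (f), $tu=tt^*v$ for some $v$, so $u=t^*v$. Hence $h=t^*(v+tu)$, and $R(T^*)=F$.

The same chain applied to $T^*$ gives (a′)⇒⋯⇒(f′)⇒(a), because $T^{**}=T$. This proves the equivalence.

Now assume the conditions. Then $t,t^*,S,S_1$ have dense closed ranges, so they are bijective, and

$$(t^*)^{-1}=B^*,\qquad S^{-1}=BB^*,\qquad S_1^{-1}=B^*B .$$

Let $Q=S^{-1/2}$ be the square root of the bounded operator $BB^*$. We have $\|Qh\|=\|B^*h\|$, and both $Q$ and $B^*$ have dense range. So $B^*=UQ$ for a unitary $U:F\to X$. Taking adjoints gives $B=QU^*$. Therefore $U=tQ$, and $S_1^{-1}=UQ^2U^*=US^{-1}U^*$. ∎

### The statement for forms

Here we use only that the $d_k$ are closed and densely defined, with $R(d_{k-1})\subset Z(d_k)$. So $\mu$ may be any probability measure for which the complex of [J] is defined. Put $F_k=Z(d_k)^\perp$ and $X_k=\overline{R(d_{k-1})}$, and let $P_k$ be the projection onto $F_k$.

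**Corollary 2** ([J, Theorem 1.3]). *The following are equivalent: closedness of any one of $R(A_k|_{F_k})$, $R(d_k)$, $R(d_k^*)$; strict positivity of $A_{k+1}|_{X_{k+1}}$; and the identity*

$$P_k=d_k^*\,(A_{k+1}|_{X_{k+1}})^{-1}d_k\quad\text{on } D(d_k).$$

*In that case $R(A_k|_{F_k})=R(d_k^*)=F_k$. Moreover, $A_k|_{F_k}=d_k^*d_k|_{F_k}$ and $A_{k+1}|_{X_{k+1}}=d_kd_k^*|_{X_{k+1}}$ are unitarily equivalent via $d_k(A_k|_{F_k})^{-1/2}$.*

**Proof.** With $N_k=Z(d_k)\cap Z(d_{k-1}^*)$ we have

$$\mathcal H_k=X_k\oplus N_k\oplus F_k,\qquad A_k=d_{k-1}d_{k-1}^*|_{X_k}\oplus 0\oplus d_k^*d_k|_{F_k}. \tag{3}$$

Indeed, $d_k$ vanishes on the first two summands and $d_{k-1}^*$ on the last two. Apply Theorem 1 to $T=d_k$. ∎

By (3), $A_k$ is self-adjoint with kernel $N_k$. The variationally defined operator of [J, §4] is a symmetric extension of $A_k$, so it equals $A_k$.

**Comparison with the wording in [J].** Theorem 1.3 there writes $R(A_k)$ for $R(A_k|_{F_k})$. For $k=0$ these agree. For $k\ge1$ the restricted statement is the one proved in [J], and the restriction is necessary. For example, for the standard Gaussian $A_1$ is onto, whereas the right side of the projection formula annihilates $dx_1$. By (3), the unrestricted $A_k$ has closed range exactly when both $d_{k-1}$ and $d_k$ do.

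Theorem 3.1 of [J] also allows a closed subspace $Y\supset X$ in place of $X$. This adds no generality: since $Y\ominus X\subset Z(T^*)$, each condition there that involves $Y$ forces $Y=X$.

## 3. Arbitrary $L^2$ functions

Assume the conditions of Theorem 1. Let $V=D(t^*)$ with the norm $\|t^*v\|$; this is the space $\tilde V$ of [J]. It is a Hilbert space, since $t^*:V\to F$ is an isometric bijection.

Let $V^*$ be its antidual, and write $\langle v,\ell\rangle=\overline{\ell(v)}$. By (b) and the density of $V$ in $X$, the map $x\mapsto(x,\cdot)$ embeds $X$ in $V^*$. The operators $T$ and $S_1$ have the bounded extensions

$$\hat T:H\to V^*,\quad \hat Tf=(f,T^*\,\cdot\,),\qquad\qquad \hat S_1=\hat TT^*:V\to V^* .$$

The operator $\hat S_1$ is exactly the Riesz isomorphism of $V$.

**Theorem 3.** *For all $f,g\in H$,*

$$Pf=T^*\hat S_1^{-1}\hat Tf,\qquad (Pf,Pg)=\langle \hat S_1^{-1}\hat Tf,\hat Tg\rangle .$$

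**Proof.** Write $Pf=T^*v$ with $v\in V$. Then $\hat S_1v=\hat TPf=\hat Tf$, and $\langle v,\hat Tg\rangle=(T^*v,g)=(Pf,Pg)$. ∎

Now take $d\mu=e^{-\Phi}dx$ and $T=d_0$. Then $Z(d_0)=\mathbb C$ and $Pf=f-\int f\,d\mu$. If $R(A_0)$ is closed, Theorem 1 gives $L^2(\mu)=R(A_0)\oplus\mathbb C$. Theorem 3 gives (1) and the projection formula on all of $L^2(\mu)$. This is [J, Theorem 1.4].

As in [J], $\hat Tf$ can be identified with the distributional gradient of $f$. For $\varphi\in C_c^\infty(\mathbb R^n,\mathbb C^n)$, the definition of weak derivatives gives $d_0^*(e^\Phi\bar\varphi)=-e^\Phi\operatorname{div}\bar\varphi$. Let $\Pi$ be the projection onto $X$, and set $(J\ell)(\varphi)=\ell(\Pi(e^\Phi\bar\varphi))$ for $\ell\in V^*$. On $X$ this is the usual embedding into distributions, and

$$(J\hat Tf)(\varphi)=-\int f\operatorname{div}\varphi\,dx,\qquad\text{that is,}\quad J\hat Tf=\nabla f .$$

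The map $\hat T$ is onto, because $\hat S_1$ is, and it annihilates constants. Hence $J$ is injective and identifies $V^*$ with $\{\nabla f:f\in L^2(\mu)\}$.

## 4. The explicit criteria

Write $m=(1+|\Phi'|^2)^{1/2}$. Unless stated otherwise, norms and inner products are taken with respect to $\mu$. Let $W$ be the Banach space of $u\in H^2_{\rm loc}$ with

$$\|u\|_W=\|m^2u\|+\|m\nabla u\|+\|\nabla^2u\|<\infty .$$

Equivalently, $(\Phi')^\beta\partial^\alpha u\in L^2(\mu)$ whenever $|\alpha|+|\beta|\le2$.

**Theorem 4.** *Let $\Phi\in C^2(\mathbb R^n,\mathbb R)$ with $\int e^{-\Phi}dx=1$.*

1. *$A_1$ is injective.*
2. *If $|\Phi''|\le Cm$, then $A_0$ and $A_1$ are essentially self-adjoint on test forms, $D(A_0)=W$ and $D(A_1)=W^n$.*
3. *If in addition $|\Phi'(x)|\to\infty$ as $|x|\to\infty$, then $A_0$ and $A_1$ have compact resolvents and closed ranges, and $A_1\ge c>0$.*

This contains [J, Theorems 1.6 and 1.7]. After normalisation it also covers $\Phi=\sum_j\cosh x_j$, which violates the boundedness hypothesis there. It covers $\Phi=\sqrt{1+|x|^2}\,\log(2+|x|^2)$ as well, which violates the condition on $x\cdot\Phi'$.

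### Proof of part 1

The idea is that of the Liouville theorem for finite-energy harmonic functions on parabolic manifolds; see [G] for that theory.

Let $v\in Z(A_1)=Z(d_1)\cap Z(d_0^*)$. We may take $v$ real. Since $v$ is closed, $v=\nabla f$ for a real $f\in H^1_{\rm loc}$. (Mollify $v$, take primitives with Lebesgue mean zero on the unit ball, and pass to the limit by Poincaré's inequality on balls.)

Since $\mu$ is finite, $\arctan f\in H^1(\mu)=D(d_0)$. Therefore

$$0=(d_0^*v,\arctan f)=\int\frac{|v|^2}{1+f^2}\,d\mu ,$$

and $v=0$. ∎

### Two standard facts

Put $\partial_j^*=\partial_j\Phi-\partial_j$ and $L=\sum_j\partial_j^*\partial_j=-\Delta+\Phi'\cdot\nabla$. Then $[\partial_j,\partial_k^*]=\Phi''_{jk}$. On test forms, $A_0=L$ and

$$(A_1v)_j=\sum_k\partial_k^*(\partial_kv_j-\partial_jv_k)+\sum_k\partial_j\partial_k^*v_k=Lv_j+(\Phi''v)_j .$$

Pairing $\nabla Lu=L\nabla u+\Phi''\nabla u$ with $\nabla u$ gives the first fact, Bochner's identity:

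$$\|Lu\|^2=\|\nabla^2u\|^2+(\Phi''\nabla u,\nabla u),\qquad u\in C_c^\infty . \tag{4}$$

The second is the usual cut-off lemma (compare [Si]). Fix a real $\chi\in C_c^\infty$ equal to 1 near 0, and put $\chi_R(x)=\chi(x/R)$.

**Lemma 5.** *Let $\lambda\ge0$. If $h\in L^2(\mu)$ is orthogonal to $(L+\lambda)C_c^\infty$, then $h$ is constant and $\lambda h=0$.*

**Proof.** The function $g=e^{-\Phi}h\in L^2_{\rm loc}$ satisfies $\Delta g=\lambda g-\operatorname{div}(g\Phi')\in H^{-1}_{\rm loc}$. So $(1-\Delta)(\chi_Rg)\in H^{-1}(\mathbb R^n)$, and the Fourier transform gives $\chi_Rg\in H^1(\mathbb R^n)$. Thus $h\in H^1_{\rm loc}$.

Consequently $(\nabla h,\nabla\varphi)+\lambda(h,\varphi)=0$ for every compactly supported $\varphi\in H^1$. Taking $\varphi=\chi_R^2h$ gives

$$\|\chi_R\nabla h\|^2+\lambda\|\chi_Rh\|^2\le2\|\chi_R\nabla h\|\,\|h\nabla\chi_R\| .$$

Hence $\|\chi_R\nabla h\|\le2\|h\nabla\chi_R\|\to0$ as $R\to\infty$. So $\nabla h=0$, and then $\lambda h=0$. ∎

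The case $\lambda=1$ says that $(1+A_0)C_c^\infty$ is dense, so $C_c^\infty$ is a core for $A_0$.

### Proof of parts 2 and 3

We write $\lesssim$ for inequality up to a constant depending only on $\Phi$ and $n$. For $u\in C_c^1$, integration by parts gives

$$\|mu\|^2=\int\Big((1+\Delta\Phi)|u|^2+2\operatorname{Re}(\bar u\,\Phi'\cdot\nabla u)\Big)d\mu\lesssim\|mu\|\,\|u\|_{H^1(\mu)} .$$

Therefore

$$\|mu\|\lesssim\|u\|_{H^1(\mu)} . \tag{5}$$

Estimates of this kind appear in [J, §6], where they are credited to Bolley, Dauge and Helffer, and in [V].

*The domain of $A_0$.* Let $u\in C_c^\infty$. Apply (5) to $u$, to each $\partial_ju$, and to $mu$, noting that $|\nabla m|\le|\Phi''|\lesssim m$. This gives $\|u\|_W\lesssim\|u\|_{H^2(\mu)}$. By (4),

$$\|u\|_W^2\lesssim\|u\|_{H^1(\mu)}^2+\|Lu\|^2+\|m\nabla u\|\,\|\nabla u\|\lesssim\|Lu\|^2+\|u\|_W\|u\|_{H^1(\mu)} .$$

So $\|u\|_W\lesssim\|Lu\|+\|u\|_{H^1(\mu)}$. Also $\|\nabla u\|^2=(Lu,u)$, which gives, for every $\varepsilon>0$,

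$$\|u\|_{H^1(\mu)}\le\varepsilon\|Lu\|+C_\varepsilon\|u\| . \tag{6}$$

Hence $\|u\|_W\lesssim\|Lu\|+\|u\|$. The reverse inequality is immediate from the formula for $L$.

Test functions are dense in $W$ (multiply by $\chi_R$ and mollify), and in $D(A_0)$ by Lemma 5. Both spaces are complete and continuously embedded in $L^2(\mu)$. So $D(A_0)=W$, with equivalent norms.

*The domain of $A_1$.* By (5) and (6), test 1-forms satisfy

$$\|\Phi''v\|\le\tfrac12\|Lv\|+C\|v\| .$$

The Kato–Rellich theorem [K, Ch. V, §4] says that a symmetric perturbation of relative bound less than 1 preserves essential self-adjointness and the domain of the closure. So $L+\Phi''$ is essentially self-adjoint on test 1-forms, and its closure has domain $W^n$, with an equivalent graph norm. Since $A_1$ is a self-adjoint extension, it is this closure. This proves part 2.

*Compactness.* For $u\in W$,

$$\int_{|x|>R}|u|^2d\mu\le\|u\|_W^2\,\sup_{|x|>R}m^{-4}.$$

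If $m\to\infty$, this bound and Rellich's theorem on balls show that $W\hookrightarrow L^2(\mu)$ is compact. So $A_0$ and $A_1$ have compact resolvents, hence discrete spectra and closed ranges. By part 1, the lowest eigenvalue of $A_1$ is positive. ∎

## 5. The Brascamp–Lieb inequality

For completeness we recover [J, Corollary 1.5]. The argument is Hörmander's duality method [H], as used in [CFM], and is not new.

**Corollary 6.** *If $\Phi''(x)$ is positive definite for every $x$, then every $f\in L^2(\mu)\cap H^1_{\rm loc}$ satisfies*

$$\operatorname{var}_\mu f\le I:=\int\nabla f^{\,T}(\Phi'')^{-1}\overline{\nabla f}\,d\mu .$$

**Proof.** We may assume $I<\infty$ and $\int f\,d\mu=0$. For $u\in C_c^\infty$, Cauchy–Schwarz and (4) give

$$|(f,Lu)|^2=|(\nabla f,\nabla u)|^2\le I\,(\Phi''\nabla u,\nabla u)\le I\,\|Lu\|^2 .$$

By Lemma 5 with $\lambda=0$, we can let $Lu\to f$ in $L^2(\mu)$. This gives $\|f\|^2\le I$. ∎
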